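# Maximal and normal values of two unconventional functions of Erdős

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(n)$ be the sum, over the primes $p\mid n$, of the largest power of $p$ not exceeding $n$. Let $F(n)$ be the largest sum of pairwise coprime integers in $[2,n]$ composed of primes dividing $n$. We prove Erdős's conjectures on the maximal order of $f$ and the normal order of $F$. We show that the maxima of $f$ and $F$ on $[1,x]$ differ for all large $x$, and we count the solutions of $f(n)=F(n)$ asymptotically.

**Key words:** maximal order, normal order, prime powers, pairwise coprime integers.

**Mathematics subject classification:** 11N37, 11N56, 11L20.

## 1. Introduction

For a prime $p$ and a real $t\ge1$, put
$$\lambda_p(t)=p^{\lfloor\log t/\log p\rfloor}/t\in(1/p,1].$$
In [4], Erdős studied the functions
$$f(n)=n\sum_{p\mid n}\lambda_p(n),\qquad F(n)=\max\sum_i a_i ,$$
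where the maximum is over families of pairwise coprime integers $2\le a_i\le n$ all of whose prime factors divide $n$. Clearly $f(n)\le F(n)$. Put
$$m(x)=\max_{n\le x}f(n),\qquad M(x)=\max_{n\le x}F(n),\qquad E(x)=\#\{n\le x: f(n)=F(n)\}.$$

Erdős proved that
$$m(x)\le(1+o(1))\frac{x\log x}{\log_2x},\tag{1.1}$$
with asymptotic equality along a sequence of values of $x$. He conjectured that equality holds as $x\to\infty$ without restriction. He also suggested that $F(n)\sim\frac12n\log_2n$ for almost all $n$, asked whether $m(x)=M(x)$, at least for large $x$, and asked for an asymptotic formula for $E(x)$. These questions belong to Problem 878 in Bloom's collection [3], where K. Barreto observed that $m(210)\ne M(210)$.

This paper answers all four questions.

In Section 4 we prove the first conjecture in the sharper form
$$m(x)=\frac{x\log x}{\log_2x+2\log_3x-1+o(1)}.$$
We select primes according to the size of $\lambda_p(x)/\log p$. This is the device behind Ramanujan's superior highly composite numbers [8], which Nicolas [7] adapted to other extremal problems. The necessary information on $\lambda_p(x)$ is collected in Section 2.

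In Section 5 we exchange the least profitable of the selected primes for pairs of smaller primes, and obtain
$$M(x)-m(x)\sim\frac{2x\sqrt{\log x}}{\log_2x}.$$
Thus $m(x)=M(x)$ fails for every large $x$.

Section 6 concerns the gaps between the numbers $p^iq^j$. We use it in Section 7 to prove that $F(n)\sim\frac12n\log_2n$ for almost all $n$, and in Section 8 to find an asymptotic formula for $E(x)$. That formula contains an explicit factor which cannot be replaced by a constant.

Erdős also proved $\sum_{n\le x}f(n)/n\ll x\log_3x$ and asked whether $\log_3x$ can be replaced by $\log_4x$. We do not settle this further question.

### 1.1. Notation

1. The letters $p,q,P$ denote primes, $\omega(n)$ is the number of distinct prime factors of $n$, and $\log_k$ is the $k$-fold iterated logarithm.
2. We write $\{u\}$ for the fractional part, $u^+=\max(u,0)$ and $e(u)=e^{2\pi iu}$.
3. The real number $x$ is large, $L=\log x$ and $T=\log L$.
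4. For $p\le x$ we put $\lambda_p=\lambda_p(x)$ and $\delta_p=-\log\lambda_p=\{L/\log p\}\log p$.

### 1.2. Classical estimates

We use the prime number theorem with its classical error term, and its consequence
$$\sum_{p\le y}\log(y/p)=\int_1^y\pi(u)\frac{du}u\sim\frac y{\log y}.\tag{1.2}$$

The Brun–Titchmarsh inequality gives
$$\sum_{a\le\log p\le a+h}\frac1p\ll\frac ha\qquad(a\ge1,\ h\ge e^{-a/2}).\tag{1.3}$$

For any set $\mathcal P$ of primes not exceeding $X$, the upper bound sieve [5, Th. 2.2] gives
$$\#\{k\le X: p\nmid k\text{ for all }p\in\mathcal P\}\ll X\exp\Big(-\sum_{p\in\mathcal P}\frac1p\Big).\tag{1.4}$$

By [1], there is an absolute constant $c_0$ such that, for $p\ne q$ and positive integers $r,s$,
$$|r\log q-s\log p|\ge\exp\big(-c_0\log p\,\log q\,\log(r+s+1)\big).\tag{1.5}$$

Finally, suppose that $|\phi^{(4)}|\asymp\Delta K^{-4}$ on an interval $I\subset[K,2K]$, where $K^{3/4}\le\Delta\le K^{15/4}$. Van der Corput's fourth derivative test [9, Th. 5.13] gives
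$$\sum_{k\in I}e(\phi(k))\ll K(\Delta K^{-4})^{1/14}+K^{3/4}(\Delta K^{-4})^{-1/14}\ll K^{55/56}.\tag{1.6}$$

## 2. The distribution of the numbers $\delta_p$

### 2.1. Small primes

**Lemma 2.1.** *There is $c_1>0$ such that, for $N<N'\le2N$ and $N^{9/10}\le A\le N^{21/10}$,*
$$\sum_{N<n\le N'}\Lambda(n)\,e(A/\log n)\ll N^{1-c_1}.$$

*Proof.* Apply Vaughan's identity [6, Ch. 13] with both parameters equal to $N^{1/10}$. This leaves $O(\log^2N)$ sums
$$\sum_{\substack{J<j\le2J,\ K<k\le2K\\ N<jk\le N'}}a_jb_k\,e(A/\log jk),\qquad JK\asymp N,\quad a_j,b_k\ll N^{o(1)}.$$
In each of them, either $J\ll N^{1/5}$ and $b_k$ is $1$ or $\log k$, or else, after interchanging the variables if necessary, $N^{1/10}\ll J\le K$. We have
$$\frac{\partial^4}{\partial k^4}\frac A{\log jk}=\frac A{k^4}\,\Gamma(\log jk),\qquad\Gamma(s)=\frac6{s^2}+\frac{22}{s^3}+\frac{36}{s^4}+\frac{24}{s^5}.$$

In the first case $K\gg N^{4/5}$. After partial summation, (1.6) applies to the sum over $k$ with $\Delta=A/\log^2N$. The whole sum is $\ll N^{1+o(1)}K^{-1/56}$.

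In the second case $K\gg N^{1/2}$. Cut the range of $j$ into $O(J/Q)$ blocks of length at most $Q=N^{1/10}$, and apply Cauchy's inequality in $k$ to each block. For $j\ne j'$ in one block, the phase $A/\log jk-A/\log j'k$ has fourth derivative of size $\Delta K^{-4}$, where
$$\Delta=\frac{A|j-j'|}{J\log^3N},\qquad \frac{K^{4/5}}{\log^3N}\ll\Delta\ll KN^{6/5}\ll K^{17/5}.$$
By (1.6), the square of the sum over a block is $\ll N^{o(1)}K(QK+Q^2K^{55/56})$. The whole sum is therefore $\ll N^{1+o(1)}(Q^{-1/2}+K^{-1/112})$. ∎

**Lemma 2.2.** *There is $c_2\in(0,1/2)$ such that, for $L^{1/2}\le y\le L^{21/20}$, $u\le y$ and $0\le\alpha\le1$,*
$$\#\{p\le u:\{L/\log p\}\le\alpha\}=\alpha\pi(u)+O(y^{1-c_2}).$$

*Proof.* If $1\le h\le y^{1/100}$ and $y^{99/100}\le N\le y$, then Lemma 2.1 applies with $A=hL$. Estimate the terms below $y^{99/100}$ and the higher prime powers trivially. Partial summation then bounds $\sum_{p\le u}e(hL/\log p)$ by $O(y^{1-c})$ for some $c>0$. The Erdős–Turán inequality completes the proof. ∎

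### 2.2. Large primes

**Lemma 2.3.** *For $w\ge L^4$ and $\Delta\ge1$,*
$$\sum_{w<p\le x,\ \delta_p\le\Delta}\frac1p\ll\frac\Delta{\log w}.$$

*Proof.* For $\Delta>L/2$ this follows from Mertens' theorem. Otherwise, each prime counted satisfies $(L-\Delta)/k\le\log p\le L/k$ for some $1\le k\le L/\log w$. This interval has length at least $1/L$, and its left endpoint is at least $L/2k\ge2T$. By (1.3), each $k$ contributes $O(\Delta/L)$. ∎

Let
$$\mathcal B=\{p: L^4<p\le x,\ \delta_p>3\}.$$
Mertens' estimates and Lemma 2.3 give
$$\sum_{p\le x,\ p\notin\mathcal B}\frac1p\le\log T+O(1),\qquad\sum_{p\le x}\frac{\lambda_p}p\ll\log T.\tag{2.1}$$
For the second bound, group the primes $p>L^4$ according to the integer part of $\delta_p$. Applying the lemma on dyadic ranges of $\log p$ and of $\delta_p$, we also get
$$\sum_{p\le x,\ p\notin\mathcal B}\frac{\log p}p\ll T,\qquad\sum_{p\in\mathcal B}\frac{\log p}{p\,\delta_p}\ll T^2.\tag{2.2}$$

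## 3. The champion numbers $N_D$

For $p\le x$ put $\rho_p=(\log p)/\lambda_p\ge\log p$. These numbers are distinct, because $\log p/\log q$ is irrational for $p\ne q$. Let
$$W(r)=\sum_{\rho_p\le r}\log p.$$

**Lemma 3.1.** *Uniformly for $T\le r\le T+3\log T$, we have $W(r)\sim e^r/r^2$.*

*Proof.* Put $y=e^r$. Only primes $p\le y$ occur, and those up to $y/r^3$ contribute $O(y/r^3)$. For the others $\log p\sim r$, and the condition $\rho_p\le r$ reads
$$\{L/\log p\}\le\frac{\log(r/\log p)}{\log p}=(1+o(1))\frac{\log(y/p)}{r^2}.$$
Fix $\varepsilon>0$. Cut $(y/r^3,y]$ into $O_\varepsilon(\log r)$ intervals on each of which $\log(y/p)$ varies by at most $\varepsilon$. By Lemma 2.2 and (1.2), the number of primes in this range that satisfy the condition is $(1+O(\varepsilon)+o(1))\,y/r^3$. Since $\varepsilon$ is arbitrary, the lemma follows. ∎

**Definition 3.1.** For $0\le D\le L^{2/3}$, let $\rho(D)$ be the least $r$ with $W(r)>L-D$, and put
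$$N_D=\prod_{\rho_p<\rho(D)}p,\qquad V_D=\sum_{p\mid N_D}\lambda_p.$$
We write $\rho=\rho(0)$ and $V=V_0$.

Exactly one prime has $\rho_p=\rho(D)$. Together with Lemma 3.1, this gives, uniformly in $D$,
$$L-D-\rho(D)<\log N_D\le L-D,\qquad\rho(D)=T+2\log T+o(1).\tag{3.1}$$

**Proposition 3.1.** *We have*
$$\frac L\rho+\sum_{p\le x}\Big(\lambda_p-\frac{\log p}\rho\Big)^+\le V+1,\tag{3.2}$$
$$V_D\ge V-\frac D\rho-1+o\Big(\frac D{T^2}\Big),\tag{3.3}$$
$$V=\frac L{T+2\log T-1+o(1)}.\tag{3.4}$$

*Proof.* The positive terms in (3.2) are those with $p\mid N_0$. The left side therefore equals $V+(L-\log N_0)/\rho$, and (3.1) proves (3.2).

If $p\mid N_0/N_D$, then $\lambda_p\le(\log p)/\rho(D)$. Hence $V-V_D\le D/\rho(D)+1$. Since $\rho(D)=\rho+o(1)$, this gives (3.3).

Finally,
$$V=\sum_{p\mid N_0}\frac{\log p}{\rho_p}=\frac{\log N_0}\rho+\int_{\log2}^\rho\frac{W(r)}{r^2}\,dr.$$
The range $r\le T/2$ contributes $O(\sqrt L)$ to the integral, since $W(r)\ll e^r$. The range $T/2\le r\le T$ contributes $O(W(T)/T)=O(L/T^3)$. By Lemma 3.1, the remaining range contributes $(1+o(1))e^\rho/\rho^4\sim L/\rho^2$. Thus $V=L/\rho+(1+o(1))L/\rho^2$, which is (3.4). ∎

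**Lemma 3.2.** *Let $d\le xe^{-T^4}$ be a positive integer, and let $n$ be its largest multiple not exceeding $x$. Then $n>x(1-e^{-T^4})$, and $n\lambda_p(n)=x\lambda_p$ for all $p\le L^2$ with at most one exception.*

*Proof.* The first assertion is clear. Two exceptional primes would have powers $p^s,q^r$ in $(n,x]$, so that $|r\log q-s\log p|\le2e^{-T^4}$. But (1.5) bounds this quantity below by $\exp(-O(T^3))$. ∎

By (3.1), all prime factors of $N_0$ are at most $L^2$.

## 4. The maximal order of $f$

**Theorem 4.1.** *As $x\to\infty$,*
$$m(x)=\frac{x\log x}{\log_2x+2\log_3x-1+o(1)}.$$
*In particular, asymptotic equality holds in (1.1).*

*Proof.* If $n\le x$, then $n\lambda_p(n)\le x\lambda_p$ and $\sum_{p\mid n}\log p\le L$. By (3.2),
$$\frac{f(n)}x\le\frac L\rho+\sum_{p\mid n}\Big(\lambda_p-\frac{\log p}\rho\Big)\le V+1.$$
Conversely, take $D=T^4$ and $d=N_D$ in Lemma 3.2. The resulting integer $n$ satisfies $f(n)\ge x(V_D-1)$. With (3.3), we obtain
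$$m(x)=x\big(V+O(T^3)\big),\tag{4.1}$$
and (3.4) completes the proof. ∎

## 5. Comparison of $m(x)$ and $M(x)$

Put $z=e^{\rho/2}\sim T\sqrt L$. By (1.2),
$$G:=\sum_{p\le z}\Big(\frac12-\frac{\log p}\rho\Big)=\frac1\rho\sum_{p\le z}\log\frac zp\sim\frac{2z}{T^2}\sim\frac{2\sqrt L}T.\tag{5.1}$$

**Lemma 5.1.** *The primes dividing $N_0$ contribute $o(G)$ to the sum $G$.*

*Proof.* If $p\mid N_0$ and $p>\sqrt z$, then $e^{\delta_p}<\rho/\log p<4$, so $\{L/\log p\}<6/\rho$. By Lemma 2.2, for $u\le z$ the number of prime factors of $N_0$ up to $u$ is $\ll\pi(u)/T+z^{1-c_2}$. Integrating against $du/u$ gives
$$\sum_{p\mid N_0,\ p\le z}\log(z/p)\ll z/T^2.$$
The contribution to $G$ is thus $O(z/T^3)$. ∎

**Lemma 5.2.** *If $p<q\le z$ and $x/2<n\le x$, then some integer $p^iq^j$ lies in $(np/q,\,n]$.*

*Proof.* Let $k=\lfloor\log n/\log p\rfloor\gg L/T$. Then $k\log(q/p)\ge k/z>\log p$, so $p^k\le n<q^k$. Take the last term not exceeding $n$ in the geometric progression $p^k,p^{k-1}q,\dots,q^k$. ∎

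**Theorem 5.1.** *As $x\to\infty$,*
$$M(x)-m(x)\sim\frac{2x\sqrt{\log x}}{\log_2x}.$$

*Proof.* Each $a_i$ in the definition of $F(n)$ is either a prime power or has at least two distinct prime factors. Hence
$$F(n)\le n\sum_{p\mid n}\max\big(\lambda_p(n),\tfrac12\big).\tag{5.2}$$
For $n\le x$, this and (3.2) give
$$\frac{F(n)}x\le\frac L\rho+\sum_{p\mid n}\Big(\max(\lambda_p,\tfrac12)-\frac{\log p}\rho\Big)\le V+1+G.$$

For the lower bound, let $\mathcal R$ be the set of primes $p\le z$ not dividing $N_0$. Put
$$D=T^4+\sum_{p\in\mathcal R}\log p\ll z,\qquad d=N_D\prod_{p\in\mathcal R}p\le xe^{-T^4},$$
and let $n$ be given by Lemma 3.2.

List $\mathcal R$ in increasing order and group it into consecutive pairs $p<q$, leaving at most one prime unused. By Lemma 5.2, each pair supplies an integer $p^iq^j\le n$ exceeding $n(1-\log(q/p))$. The sum of $\log(q/p)$ over all pairs is at most $\log z$.

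These integers and the largest powers up to $n$ of the primes dividing $N_D$ are pairwise coprime. Therefore
$$F(n)\ge x(V_D-1)+n\Big(\frac{\#\mathcal R-1}2-\log z\Big).$$
By (3.3) and Lemma 5.1,
$$\frac{F(n)}x\ge V+\sum_{p\in\mathcal R}\Big(\frac12-\frac{\log p}\rho\Big)+o\Big(\frac z{T^2}\Big)=V+(1+o(1))G.$$
Thus $M(x)/x=V+(1+o(1))G$. The theorem follows from (4.1) and (5.1). ∎

## 6. Sparse pairs of primes

**Definition 6.1.** Let $\eta>0$. A pair $\{p,q\}$ of distinct primes is *$\eta$-sparse* if some closed interval of length $\eta$ in $[L/2,\infty)$ contains no number $i\log p+j\log q$ with integers $i,j\ge0$.

**Lemma 6.1.** *Let $\log p\le L/8$ and $0<B\le L/16$.*

1. *If $B<\log q\le2B$ and $\{p,q\}$ is $\eta$-sparse, then there are positive integers $r,s$ with*
$$r\le\min\Big(L,\frac{3\log p}\eta\Big),\qquad s\le\frac{3rB}{\log p},\qquad|r\log q-s\log p|\le\frac{8B\log p}L.$$
2. *If also $B\ge4T$, then the sum of $1/q$ over all such primes $q$ is $\ll B\log p/(\eta L)$.*

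*Proof.* Write $a=\log p$, $b=\log q$ and $Q=\lfloor L/4B\rfloor$. Since $2B\ge\log2$, we have $L/8B\le Q\le L$. Dirichlet's theorem gives coprime integers $r,s$ with $1\le r\le Q$ and
$$|rb-sa|\le a/Q\le 8aB/L\le B.$$
As $B<b\le2B$, it follows that $0<sa\le3rB$.

Every multiple of $a/r$ has the form $ia+jsa/r$ with $i\in\mathbb Z$ and $0\le j<r$, and it is then within $a/r$ of $ia+jb$. So every closed interval of length $3a/r$ contains such a number $ia+jb$. If the interval lies in $[L/2,\infty)$, then $i\ge0$, because $jb\le L/2$. Sparseness therefore forces $\eta<3a/r$, which proves the first assertion.

For fixed $r,s$, the number $\log q$ lies in an interval of length $16aB/(rL)\ge L^{-2}\ge e^{-B/2}$. By (1.3), the corresponding sum of $1/q$ is $\ll a/(rL)$. Summing over $s\le3rB/a$ and $r\le3a/\eta$ proves the second assertion. ∎

**Lemma 6.2.** *The sum of $1/(pq)$ over the $T^{-6}$-sparse pairs with $p<q\le\exp(L^{1/4})$ is $O(T^{-5})$.*

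*Proof.* By Lemma 6.1(2), the pairs with $q>L^4$ contribute $O(T^7L^{-1/2})$.

If $q\le L^4$, then Lemma 6.1(1) with $B=\frac12\log q$ gives $r,s\ll T^7$ such that $|r\log q-s\log p|\ll T^2/L$. By (1.5), this forces $\log q>T^{1/3}$. For fixed $p,r,s$, the sum of $1/q$ over all integers satisfying these two conditions is $\ll\exp(-T^{1/3})+T^2/L$. Summing over $p,r,s$ completes the proof. ∎

## 7. The normal order of $F$

Let $\omega(n,s)$ be the number of primes $p\mid n$ with $\log_2p\le s$. The functional Erdős–Kac theorem of Billingsley [2] states that, for $n$ uniform in $[1,x]$, the process
$$\tau\mapsto\frac{\omega(n,\tau T)-\tau T}{\sqrt T}\qquad(0\le\tau\le1)$$
converges in law to Brownian motion. Consequently, if $\xi\to\infty$ with $x$, then all but $o(x)$ integers $n\le x$ satisfy
$$\sup_{0\le s\le T}|\omega(n,s)-s|\le\xi\sqrt T.\tag{7.1}$$

**Theorem 7.1.** *Let $\xi(n)\to\infty$. For all $n$ outside a set of density zero,*
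$$f(n)\le\xi(n)\,n\log_3n\qquad\text{and}\qquad F(n)=\frac12n\log_2n+O\big(\xi(n)\,n\sqrt{\log_2n}\big).$$

*Proof.* It suffices to treat $x/2<n\le x$, with $\xi=\xi(x)\le T^{1/4}$ tending to infinity. By (2.1),
$$\sum_{x/2<n\le x}\frac{f(n)}n\le2x\sum_{p\le x}\frac{\lambda_p}p\ll x\log T.$$
This is Erdős's mean value bound, and it gives the first assertion. By (5.2),
$$F(n)\le\tfrac12n\,\omega(n)+f(n),\tag{7.2}$$
so the upper bound for $F(n)$ follows from (7.1).

For the lower bound, consider the pairs with
$$L^4<p<q,\qquad\log p\,\log q\le L/T^3.\tag{7.3}$$
For fixed $p$, Lemma 6.1(2) shows that the sum of $1/q$ over such pairs that are $T^{-1}$-sparse is $O(T^{-2})$. So only $O(x/T)$ integers $n\le x$ are divisible by a $T^{-1}$-sparse pair satisfying (7.3). Discard these integers and those that violate (7.1).

Let $p_1<p_2<\cdots$ be the prime factors of a remaining $n$, and put
$$Z=\xi\sqrt T,\qquad J=\lfloor T-2Z-3\log T\rfloor.$$
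By (7.1), we have $\omega(n)\ge J$ and $|\log_2p_j-j|\le Z$ for $j\ge2$. Hence the disjoint pairs
$$\{p_j,p_{J-j}\},\qquad Z+\log(4T)<j<J/2,$$
satisfy (7.3). Each supplies an integer in $[ne^{-1/T},n]$ composed of its two primes. There are $T/2-O(Z)$ pairs, so $F(n)\ge n(T/2-O(Z))$. ∎

**Remark 7.1.** The factor $\xi(n)$ in the estimate for $F$ cannot be omitted. By (7.2) and the Erdős–Kac theorem, for every fixed $A$ we have $F(n)/n<\frac12\log_2n-A\sqrt{\log_2n}$ on a set of positive lower density.

## 8. The equation $f(n)=F(n)$

**Lemma 8.1.** *We have $f(n)=F(n)$ if and only if*
$$a\le n\sum_{p\mid a}\lambda_p(n)\tag{8.1}$$
*for every integer $2\le a\le n$ all of whose prime factors divide $n$.*

*Proof.* If (8.1) fails, exchange the powers of the primes $p\mid a$ in the sum $f(n)$ for the single integer $a$. This shows that $F(n)>f(n)$. Conversely, summing (8.1) over a pairwise coprime family gives $F(n)\le f(n)$. ∎

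**Proposition 8.1.** *With $O(xT^5L^{-101/100})$ exceptions, every $n\in(x/2,x]$ with $f(n)=F(n)$ has the form $n=dP$, where $\log d\le L^{1/8}$ and $d$ has at most three distinct prime factors in $\mathcal B$.*

*Proof.* Put $\kappa=1/100$ and $w=\exp(L^{1-\kappa})$.

*Step 1: few prime factors lie in $\mathcal B\cap[1,w]$.* Call a pair of primes of $\mathcal B\cap[1,w]$ *tight* if it is $\frac12\min(\delta_p,\delta_q)$-sparse.

Any two primes of this set that divide a solution $n$ form a tight pair. Indeed, if $\delta_p\le\delta_q$, then (8.1) shows that no $p^iq^j$ lies in $(2xe^{-\delta_p},x/2]$, and $\delta_p-\log4>\delta_p/2$.

By Lemma 6.1(2) and (2.2), for $B\le2\log w$,
$$\sum_{\substack{\{p,q\}\text{ tight}\\ \log p,\ \log q\le B}}\frac1{pq}\ll\frac BL\sum_{p\in\mathcal B}\frac{\log p}{p\,\delta_p}\ll\frac{T^2B}L.$$

Suppose that the four smallest prime factors of $n$ in $\mathcal B$ are $q_1<q_2<q_3<q_4\le w$, with $B/2<\log q_4\le B$. By (1.4) and (2.1), the number of such $n$ is $\ll xT/(Bq_1q_2q_3q_4)$. Both $\{q_1,q_2\}$ and $\{q_3,q_4\}$ are tight, so summing over the primes gives $O(xT^5B/L^2)$. Summing over dyadic values of $B$ gives $O(xT^5L^{-1-\kappa})$. We discard these solutions.

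*Step 2: the other factors up to $w$ have a small product.* Let $U(X)$ count the integers up to $X$ with at most three distinct prime factors in $\mathcal B\cap[1,w]$. Fix the product $b$ of these primes and sieve the cofactor by (1.4). Since $\sum1/b\ll T^3$, we obtain
$$U(X)\ll XT^4L^{\kappa-1}\qquad(\sqrt x\le X\le x).\tag{8.2}$$

For a remaining $n$, write its largest divisor composed of primes up to $w$ as $bg$, with $b$ as above. Then $\log g$ is the sum of $\log p$ over the prime powers $p^e\mid n$ with $p\le w$ for which $p\notin\mathcal B$ or $e\ge2$. Summing over these prime powers and using (8.2) and (2.2), we find
$$\sum_n\log g\le\sum_{p^e\le\sqrt x}U(x/p^e)\log p+O(w\sqrt x)\ll xT^5L^{\kappa-1}.$$
After discarding another $O(xT^5L^{-1-\kappa})$ integers, we may assume that $\log g\le L^{2\kappa}$.

*Step 3: there is only one large prime factor.* Since $\omega(b)\le3$, there is $i\in\{1,2,3,4\}$ such that $n$ has no prime factor with $L^{3\kappa i}<\log p\le L^{3\kappa(i+1)}$. Write $n=dr$, where $d$ contains the primes below this gap and $r$ those above it. Then
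$$\log d\le4L^{3\kappa i}\le L^{1/8}.$$

By (8.1) with $a=r$, some prime $q\mid r$ has a power $q^k$ with $r/L\le q^k\le n$. If $k=1$, then $r/q\le L$. All prime factors of $r$ exceed $L$, so $r=q$, as required.

If $k\ge2$, then $q\le\sqrt x$ and $\delta_q\le\log(2dL)\le5L^{3\kappa i}$. By Lemma 2.3, the sum of $1/q$ over such primes above the gap is $O(L^{-3\kappa})$. By (8.2), they account for $O(xT^4L^{-1-2\kappa})$ integers $n$. ∎

**Definition 8.1.** For $t\ge2$, let $\mathcal M(t)$ be the set of positive integers $d$ with $\log d\le(\log t)^{1/4}$ such that
$$\lambda_p(t)+\lambda_q(t)\ge1\quad\text{for all distinct primes }p,q\mid d,\tag{8.3}$$
$$\lambda_p(t)+1/d\ge\lambda_p(d)\quad\text{for all primes }p\mid d.\tag{8.4}$$
Put $C(t)=\sum_{d\in\mathcal M(t)}1/d$.

**Theorem 8.1.** *We have*
$$E(x)=\int_2^x\frac{C(t)}{\log t}\,dt+O\Big(\frac x{\log x\,\log_2x}\Big).\tag{8.5}$$
*Moreover $1\le C(t)\ll(\log_2t)^2$ for large $t$, and*
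$$\limsup_{x\to\infty}\frac{E(x)\log x}x=\infty.\tag{8.6}$$

*Proof.* Let $\mathcal D$ be the set of $d\le\exp(L^{1/4})$ with at most three distinct prime factors in $\mathcal B$. This set is closed under taking divisors, and (2.1) gives
$$\sum_{d\in\mathcal D}\frac1d\ll T^4,\qquad\sum_{d\in\mathcal D}\frac{\omega(d)+1}d\ll T^5.\tag{8.7}$$

For $x/2<t\le x$ and $p\in\mathcal B$, we have $\lambda_p(t)<1/2$. By (8.3), an element of $\mathcal M(t)$ has at most one distinct prime factor in $\mathcal B$. Hence $\mathcal M(t)\subset\mathcal D$, and $C(t)\ll T^2$ by (2.1). Also $C(t)\ge1$, since $1\in\mathcal M(t)$.

Let $n=dP\in(x/2,x]$ with $d\in\mathcal D$. Then $P>\sqrt x$, so the representation is unique and $\lambda_P(n)=1/d$. We examine (8.1) in three cases.

- For prime powers $a$, it always holds.
- For the integers $a=p^jP$ with $p\mid d$, it is equivalent to (8.4) at $t=n$.
- Every other $a$ is divisible by two primes of $d$, and then it follows from (8.3) at $t=n$.

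Thus $d\in\mathcal M(n)$ implies $f(n)=F(n)$.

Conversely, put $\eta=T^{-6}$ and suppose that $f(n)=F(n)$. Then (8.4) holds at $t=n$. If no $\eta$-sparse pair divides $d$, then (8.3) also holds at $t=n$, with $e^{-\eta}$ in place of $1$. By Lemma 6.2 and (8.7), the $d$ divisible by an $\eta$-sparse pair have reciprocal sum $O(1/T)$. They account for $O(x/(LT))$ integers $dP$.

Let $I_d=\{t\in(x/2,x]:d\in\mathcal M(t)\}$. Define $I'_d\supset I_d$ in the same way, with $e^{-\eta}$ on the right of (8.3). The powers of the primes dividing $d$ cut $(x/2,x]$ into at most $\omega(d)+1$ pieces. On each piece the quantities $t\lambda_p(t)$ are constant, so (8.3) and (8.4) are upper bounds on $t$. Hence $I_d$ and $I'_d$ are unions of at most $\omega(d)+1$ intervals, and $I'_d\setminus I_d$ has measure $\ll\eta x(\omega(d)+1)$.

The prime number theorem now gives, for both $I=I_d$ and $I=I'_d$,
$$\#\{P:dP\in I\}=\frac1d\int_{I_d}\frac{dt}{\log t}+O\Big(\frac{\eta x(\omega(d)+1)}{dL}\Big).$$
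Sum over $d\in\mathcal D$. By (8.7) and Proposition 8.1,
$$E(x)-E(x/2)=\int_{x/2}^x\frac{C(t)}{\log t}\,dt+O\Big(\frac x{LT}\Big).$$
Summing over dyadic intervals proves (8.5).

It remains to prove (8.6). Fix $K\ge5$. By Dirichlet's theorem on simultaneous approximation, there are arbitrarily large $u$ lying within $1/10$ of a multiple of $\log p$ for every $p\le K$. For $u+\frac1{10}\le\log t\le u+\frac12$, all these primes satisfy
$$\lambda_p(t)\ge e^{-3/5}>1/2.$$
Let $5\le q\le K$ lie in one of the intervals $[2\cdot3^k,3^{k+1})$. Then $\lambda_3(3q)\le1/2$ and $\lambda_q(3q)=1/3$, so $3q\in\mathcal M(t)$ when $u$ is large. The sum of $1/q$ over these primes tends to infinity with $K$. Applying (8.5) at $x=e^{u+1/2}$ gives (8.6). ∎
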